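\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}

\begin{document}

\title[Coefficients of the Weierstrass sigma function]{On the divisibility of the coefficients of the Weierstrass sigma function}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Bunkova's conjectured formulas for the exact powers of $2$ and $3$ dividing the integers $a_{i,j}$ in Weierstrass's expansion of the sigma function, as the first of a family of Kummer-type congruences. For every prime $p>3$ we determine all asymptotic linear lower bounds for the $p$-adic valuations of the $a_{i,j}$.
\end{abstract}

\maketitle

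\section{Introduction.}

Let $g_2$ and $g_3$ be indeterminates, and let $\wp(z)$ and $\sigma(z)$ be the Weierstrass functions with these invariants. Weierstrass \cite{W} wrote
\begin{equation}\label{expansion}
\sigma(z)=\sum_{i,j\geq 0}a_{i,j}\Big(\frac{g_2}{2}\Big)^i(2g_3)^j\frac{z^{4i+6j+1}}{(4i+6j+1)!},
\end{equation}
and showed that the coefficients are determined by $a_{0,0}=1$ and
\begin{equation}\label{recursion}
a_{i,j}=3(i+1)a_{i+1,j-1}+\tfrac{16}{3}(j+1)a_{i-2,j+1}-\tfrac13(2i+3j-1)(4i+6j-1)a_{i-1,j},
\end{equation}
where a term with a negative index is $0$. The first few are
$$a_{1,0}=-1,\quad a_{0,1}=-3,\quad a_{2,0}=-9,\quad a_{1,1}=-18,\quad a_{3,0}=69,\quad a_{0,2}=-54,\quad a_{2,1}=513,\quad a_{4,0}=321.$$
The recursion only puts the $a_{i,j}$ in $\Z[\frac13]$. That they are integers follows from work on the Hurwitz integrality of $\sigma$, for which see \^Onishi \cite{O}, and Buchstaber and Bunkova \cite{BB}, who were concerned with the integrality of Hirzebruch genera.

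Let $\nu_p$ denote the $p$-adic valuation. In \cite{Bu} Bunkova stated, with numerical evidence, the ``divisibility hypothesis'' that for all $i$ and $j$,
\begin{equation}\label{hypothesis}
\begin{aligned}
\nu_2(a_{i,j})&=\nu_2((4i+6j+1)!)-\nu_2(i!)-\nu_2(j!)-3i-4j,\\
\nu_3(a_{i,j})&=\nu_3((4i+6j+1)!)-\nu_3(i!)-\nu_3(j!)-i-j.
\end{aligned}
\end{equation}
She observed that it would make $\sigma$ a Hurwitz series over $\Z[g_2/2,6g_3]$. We know of no earlier proof.

Our main purpose is to prove (\ref{hypothesis}). The formulas say that $\sigma(z)/z$ and
$$\exp\Big(-\frac{g_2z^4}{240}-\frac{g_3z^6}{840}\Big)$$
have, monomial by monomial, the same valuations at $2$ and $3$. The exponent consists of the first two terms of $\log(\sigma(z)/z)$, so we must show that the remaining terms are too small to interfere. We do this by elementary estimates drawn from the differential equation for $\wp$. The same estimates give congruences for the normalized coefficients modulo all powers of $6$ (Theorem \ref{main}). It follows that no $a_{i,j}$ vanishes, and we obtain the exact ring generated by the derivatives of $\sigma$ at $0$, and the $2$-adic and $3$-adic discs of convergence of $\sigma$ for all values of $g_2$ and $g_3$ (Corollary \ref{consequences}).

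We then ask what survives for $p>3$, where the answer depends on whether the curves with $g_2=0$ and $g_3=0$ are supersingular. The closest earlier work here is that of Bannai, Kobayashi, and Yasuda \cite{BKY}, who found the radius of convergence of the sigma function of a curve with supersingular reduction. The exponent $p/(p^2-1)$ below is theirs, and Theorem \ref{growth}(a) is an estimate of the same kind with $g_2$ and $g_3$ kept as variables. Related congruences for Taylor coefficients of modular forms at CM points are in \cite{LS}, \cite{Sc}, and \cite{KrM}. In Theorem \ref{exact} we give analogues of (\ref{hypothesis}) along the two axes, and for all $(i,j)$ when $p=5$. These are inequalities with an exact criterion for equality. We do not obtain a closed formula for every $\nu_p(a_{i,j})$ when $p>3$, but we show that our asymptotic linear bounds cannot be improved. That step uses the universal $p$-adic sigma function of Mazur and Tate \cite{MT}, in the form given by Blakestad and Grant \cite{BG}.

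The results are stated in \S2. We treat the primes $2$ and $3$ in \S3, the larger primes in \S4, and optimality in \S5.

\section{Preliminaries and statements of results}

Whenever indices $i$ and $j$ are present we write $w=4i+6j$. We will use Legendre's formula $\nu_p(n!)=(n-s_p(n))/(p-1)$, where $s_p(n)$ is the sum of the digits of $n$ in base $p$.

\subsection{On expansions at the origin}

Set
$$X=-g_2z^4/240,\qquad Y=-g_3z^6/840,\qquad P=z^2\wp(z)=\sum_{i,j\geq0}e_{i,j}X^iY^j,$$
so that $e_{0,0}=1$, $e_{1,0}=-12$, and $e_{0,1}=-30$. Since $(\log\sigma)''=-\wp$,
\begin{equation}\label{logsigma}
\log\frac{\sigma(z)}{z}=X+Y-\sum_{i+j\geq2}\frac{e_{i,j}}{w(w-1)}X^iY^j.
\end{equation}
Let $\delta=\frac z2\frac{d}{dz}$, which multiplies $X^iY^j$ by $2i+3j$. The equation $\wp'^2=4\wp^3-g_2\wp-g_3$ becomes
\begin{equation}\label{first}
(P-\delta P)^2=P^3+60XP+210Y.
\end{equation}
The equation $\wp''=6\wp^2-g_2/2$ gives, for $i+j\geq2$,
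\begin{equation}\label{second}
(w+1)(w-6)e_{i,j}=6\,[X^iY^j](P-1)^2,
\end{equation}
where the brackets extract a coefficient.

At odd primes we use the parameter $s=\wp(z)^{-1/2}=z+\cdots$, for which
$$\frac{dz}{ds}=\Big(1-\frac{g_2s^4}{4}-\frac{g_3s^6}{4}\Big)^{-1/2}=\sum_{n\geq0}\kappa_ns^n.$$
By the binomial theorem,
\begin{equation}\label{kappa}
\kappa_n=\sum_{4i+6j=n}\frac{(2i+2j-1)!!}{8^{i+j}\,i!\,j!}\,g_2^ig_3^j\in\Z[\tfrac12][g_2,g_3],\qquad z=\sum_{n\geq0}\frac{\kappa_ns^{n+1}}{n+1}.
\end{equation}
Thus $\kappa_0=1$, and $\kappa_n=0$ if $n=2$ or $n$ is odd. The function $\zeta=\sigma'/\sigma$ is odd and satisfies $d\zeta=-s^{-2}dz$, so $\zeta=1/s-\sum_{n\geq4}\kappa_ns^{n-1}/(n-1)$. Integrating $\zeta\,dz-ds/s$ gives
\begin{equation}\label{double}
\log\frac{\sigma}{s}=\sum_{l\geq4}\frac{\kappa_ls^l}{l}-\sum_{n\geq4}\sum_{l\geq0}\frac{\kappa_n\kappa_l\,s^{n+l}}{(n-1)(n+l)}.
\end{equation}

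\subsection{On Gauss valuations}

Fix a prime $p$ and real numbers $\lambda_2,\lambda_3,\rho\geq0$. On $\Q[g_2,g_3][[z]]$ define
$$v\Big(\sum c_{i,j,n}\,g_2^ig_3^jz^n\Big)=\inf_{i,j,n}\big(\nu_p(c_{i,j,n})+i\lambda_2+j\lambda_3+n\rho\big),$$
and define $v$ by the same formula on series in $s$. Lower bounds for $v$ add under multiplication and pass to formally convergent sums. So the series with $v\geq0$ form a ring $\mathcal O$, in which every element with constant term $1$ is a unit.

\begin{lemma}\label{gauss}
a) If $f$ has no constant term and $v(f)\geq1/(p-1)$, then $v(\exp(f)-1)\geq1/(p-1)$.

b) Suppose $v(z/s)\geq0$ when $z/s$ is expanded in $s$. Then $v(s/z)\geq0$ when $s/z$ is expanded in $z$, and every series has the same valuation in the two parameters.
\end{lemma}

\begin{proof}
(a) This holds because $\nu_p(k!)\leq(k-1)/(p-1)$ for $k\geq1$.

(b) Write $z/s=F(s)$. Substituting $zy$ for $s$, with $y\in\mathcal O$, does not lower $v$. The series $s/z$ is the formal limit of the sequence $y_0=1$, $y_{k+1}=1/F(zy_k)$, so it lies in $\mathcal O$. Hence neither change of parameter lowers $v$.
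\end{proof}

\subsection{Statements of results}

Define rational numbers $u_{i,j}$ by
\begin{equation}\label{udef}
\frac{\sigma(z)}{z}=\sum_{i,j\geq0}u_{i,j}\frac{X^iY^j}{i!\,j!},\qquad\text{that is,}\qquad a_{i,j}=\frac{(-1)^{i+j}(w+1)!}{120^i\,1680^j\,i!\,j!}\,u_{i,j}.
\end{equation}
Let $\Delta_1$ and $\Delta_2$ be the forward difference operators in $i$ and $j$.

\begin{theorem}\label{main}
Let $p=2$ or $3$. For all $i,j,m,n\geq0$ we have $u_{i,j}\in1+p\Z_{(p)}$ and
$$\nu_p(\Delta_1^m\Delta_2^nu_{i,j})\geq(m+n)/2.$$
In particular, Bunkova's hypothesis (\ref{hypothesis}) is true.
\end{theorem}

\begin{corollary}\label{consequences}
a) Every $a_{i,j}$ is a non-zero integer divisible by $3^j$. The ring generated by the derivatives $\sigma^{(n)}(0)$, $n\geq0$, is exactly $\Z[g_2/2,6g_3]$.

b) Let $p=2$ or $3$, and specialize $g_2$ and $g_3$ to any elements of $\mathbb C_p$. Then the power series $\sigma(z)$ converges at $z\in\mathbb C_p$ if and only if
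$$\min\big(\nu_p(g_2z^4/240),\ \nu_p(g_3z^6/840)\big)>1/(p-1).$$
\end{corollary}

For $p>3$ and real $i,j\geq0$, let $L_p(i,j)$ be the largest of
$$0,\qquad\frac{w-(p-1)i}{p^2-1},\qquad\frac{w-(p-1)j}{p^2-1},$$
where the second number is included only if $p\equiv2\bmod3$, and the third only if $p\equiv3\bmod4$.

\begin{theorem}\label{growth}
Let $p>3$.

a) If $p\equiv2\bmod3$, then
$$\nu_p(a_{i,j})\geq\nu_p((w+1)!)-\frac{pw}{p^2-1}-\frac{i}{p+1}.$$
If $p\equiv3\bmod4$, the same holds with $j$ in place of $i$ in the last term.

b) Let $c_1$ and $c_2$ be real. Then $\nu_p(a_{i,j})\geq c_1i+c_2j-o(i+j)$ as $i+j\to\infty$ if and only if $c_1i+c_2j\leq L_p(i,j)$ for all $i,j\geq0$.
\end{theorem}

\begin{theorem}\label{exact}
a) Let $d=4$ or $6$, and let $p>3$ be a prime with $p\equiv-1\bmod d$. For a multiple $w\geq0$ of $d$, set $a(w)=a_{w/4,0}$ if $d=4$ and $a(w)=a_{0,w/6}$ if $d=6$. Write $w=k(p+1)+r$ with $0\leq r\leq p$. Then
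$$\nu_p(a(w))\geq\nu_p((w+1)!)-\nu_p(k!)-k,$$
with equality if and only if $p\nmid a(r)$.

b) Let $\varphi\in\Z[[T]]$ be the solution of $\varphi+T\varphi^5=1$. Then
$$\nu_5(a_{i,j})\geq\nu_5((w+1)!)-\nu_5(j!)-i-j,$$
with equality if and only if $5\nmid[T^i]\,\varphi^{5j+1}(1+\varphi)^j$.
\end{theorem}

\begin{remark}
By the values listed in the Introduction, equality holds in (a) for every $w$ when $d=4$ and $p=7,11,19$, and when $d=6$ and $p=5,11,17$. It can fail when $p=23$, which divides $a_{3,0}$. In (b) the bound for $a_{2,2}=257580$ is $0$, so there too the inequality can be strict.
\end{remark}

\section{The primes $2$ and $3$}

\subsection{The coefficients of $\wp$}

\begin{lemma}\label{wp}
For all $i,j\geq0$ we have $\nu_2(e_{i,j})\geq2i+j$ and $\nu_3(e_{i,j})\geq\lceil i/2\rceil+j$.
\end{lemma}

\begin{proof}
Regard $P$ as a series in $4X$ and $2Y$. The equation (\ref{first}) has integer coefficients in these variables. The coefficient of $P$ with index $(i,j)\neq(0,0)$ enters the corresponding coefficient of the left side with multiplier $2-w$, and that of the right side with multiplier $3$. So $w+1$ times this coefficient is an integer polynomial in coefficients with smaller $i+j$. Since $w+1$ is odd, induction gives $P\in\Z_{(2)}[[4X,2Y]]$, which is the first bound.

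For the second, take $p=3$ and $(\lambda_2,\lambda_3,\rho)=(\frac12,0,0)$. We claim that $v(z/s)\geq0$. By (\ref{kappa}), the coefficient of $g_2^ig_3^js^w$ in $z/s$ is $3$-integral if $3\nmid w+1$. In general it is a power of $2$ times
$$\binom{2j}{j}\frac{(2j+1)(2j+3)\cdots(2j+2i-1)}{i!\,(w+1)}.$$
If $3\mid w+1$, then $i=3m+2$ for some $m\geq0$, and $w+1=3(2j+4m+3)$. Here $2j+4m+3$ is one of the factors in the numerator. The valuation is therefore at least
$$-1-\nu_3(i!)=-1-\nu_3((i-2)!)\geq-i/2,$$
which proves the claim. By Lemma \ref{gauss}(b), $P=(z/s)^2$ has $v(P)\geq0$ as a series in $z$. Since $g_2z^4=-240X$ and $g_3z^6=-840Y$, we get $\nu_3(e_{i,j})\geq i+j-i/2$, and we may round up.
\end{proof}

\subsection{The coefficients of $\log\sigma$}

By (\ref{logsigma}),
\begin{equation}\label{Phi}
\frac{\sigma(z)}{z}=\exp(X+Y)\exp\Big(\sum_{i+j\geq2}f_{i,j}\frac{X^iY^j}{i!\,j!}\Big),\qquad f_{i,j}=-\frac{i!\,j!\,e_{i,j}}{w(w-1)}.
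\end{equation}

\begin{proposition}\label{key}
For $p=2$ or $3$ and $i+j\geq2$, we have $\nu_p(f_{i,j})\geq(i+j)/2$.
\end{proposition}

\begin{proof}
Set $Q=\nu_p(f_{i,j})-(i+j)/2$. We must show that $Q\geq0$.

First let $p=2$. If $j$ is odd, then $\nu_2(w)=1$, and Lemma \ref{wp} gives $\nu_2(f_{i,j})\geq i+j-1\geq(i+j)/2$. So let $j=2m$ and $N=i+3m$, which makes $w=4N$. Since $\nu_2(j!)\geq m$, Lemma \ref{wp} gives
\begin{equation}\label{Q2}
Q\geq\tfrac32i+2m-2-\nu_2(N).
\end{equation}
The right side is non-negative if $m=0$, since then $N=i\geq2$. It is non-negative if $m\geq1$ and $N$ is odd. It is also non-negative if $N\geq6$, because then $\frac32i+2m\geq\frac23N\geq2+\nu_2(N)$.

This leaves $(i,j)=(1,2)$, where the right side of (\ref{Q2}) is $-\frac12$. In that case (\ref{second}) reads
$$170\,e_{1,2}=12\,(e_{1,0}e_{0,2}+e_{0,1}e_{1,1}).$$
So $\nu_2(e_{1,2})\geq5$, one more than the bound used in (\ref{Q2}), and again $Q\geq0$.

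Now let $p=3$. Write $i=3m+r$ with $0\leq r\leq2$, and set $N=2m+j$ and $\iota=\lceil i/2\rceil-i/2$. Since $\nu_3(i!)\geq m$, Lemma \ref{wp} gives
\begin{equation}\label{Q3}
Q\geq\tfrac12N+\iota+\nu_3(j!)-\nu_3(w(w-1)).
\end{equation}
If $r=2$, then $3\nmid w(w-1)$, so $Q\geq0$.

If $r=0$, then $w=6N$ and $N\geq2$, and $\nu_3(w(w-1))=1+\nu_3(N)$. This is at most $N/2$ unless $N=3$. When $N=3$, either $(i,j)=(3,1)$ and $\iota=\frac12$, or $(i,j)=(0,3)$ and $\nu_3(j!)=1$. In both cases (\ref{Q3}) gives $Q\geq0$.

If $r=1$, then $w-1=3(2N+1)$ and $N\geq1$. Now $(w+1)(w-6)$ is prime to $3$, and the coefficients of $(P-1)^2$ satisfy the $3$-adic bound of Lemma \ref{wp}. So (\ref{second}) improves that bound for $e_{i,j}$ by $1$, and
$$Q\geq\tfrac12N+\iota-\nu_3(2N+1).$$
For $N=1$ we have $i=1$ and $\iota=\frac12$, so the right side is $0$. For $N=2$ or $3$ the last term vanishes, and for $N\geq4$ we have $3^{N/2}\geq2N+1$. Hence $Q\geq0$.
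\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write the second exponential in (\ref{Phi}) as $\sum h_{k,l}X^kY^l/(k!\,l!)$, and set $f_{1,0}=f_{0,1}=0$. Take a set with $k$ red and $l$ blue elements. By the exponential formula (see \cite{St}, \S5.1), $h_{k,l}$ is a sum of products indexed by the partitions of this set, in which a block with $i$ red and $j$ blue elements contributes the factor $f_{i,j}$. So $h_{0,0}=1$, and Proposition \ref{key} gives
$$\nu_p(h_{k,l})\geq(k+l)/2.$$
Multiplying by $\exp(X+Y)$ shows that $u_{i,j}=\sum_{k,l}\binom ik\binom jl h_{k,l}$. Every $h_{k,l}$ other than $h_{0,0}$ has positive valuation, so $u_{i,j}\in1+p\Z_{(p)}$. Moreover,
$$\Delta_1^m\Delta_2^nu_{i,j}=\sum_{k,l}\binom ik\binom jl h_{k+m,l+n}$$
has valuation at least $(m+n)/2$. Since $120=2^3\cdot3\cdot5$ and $1680=2^4\cdot3\cdot35$, the formulas (\ref{hypothesis}) now follow from (\ref{udef}).
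\end{proof}

\begin{proof}[Proof of Corollary \ref{consequences}]
(a) The valuations in (\ref{hypothesis}) are finite, so $a_{i,j}\neq0$. Since $(3i)!\,(6j)!$ divides $(w+1)!$,
$$\nu_3((w+1)!)\geq i+\nu_3(i!)+2j+\nu_3(j!),$$
and so $\nu_3(a_{i,j})\geq j$. Also $a_{i,j}\in\Z[\frac13]$ by (\ref{recursion}). Hence every $\sigma^{(n)}(0)$ lies in $\Z[g_2/2,6g_3]$, and this ring is generated by $\sigma^{(5)}(0)=-g_2/2$ and $\sigma^{(7)}(0)=-6g_3$.

(b) Let $\mu=\min(\nu_p(X),\nu_p(Y))$. The $u_{i,j}$ are units, so the series in (\ref{udef}) converges if $\mu>1/(p-1)$. It remains to prove divergence when $\mu=1/(p-1)$, since that implies divergence for all larger $|z|$.

In this case the term with index $(i,j)$ has valuation at least $(s_p(i)+s_p(j))/(p-1)$. For $(i,j)\neq(0,0)$ this exceeds $\mu$ unless $(i,j)=(p^k,0)$ or $(0,p^k)$. In at least one of these two families every term has valuation exactly $\mu$. Their degrees in $z$ are the numbers $4p^k$ and $6p^k$, which are all distinct. So after terms of equal degree are collected, infinitely many terms of $\sigma(z)/z$ have valuation $\mu$.
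\end{proof}

\section{The primes greater than $3$}

Now let $p>3$, and set
$$H=\kappa_{p-1},\qquad B=\kappa_{p+1},\qquad\theta=\frac{1}{2(p-1)}.$$
By (\ref{kappa}), $g_2$ divides $H$ if $p\equiv2\bmod3$, and $g_3$ divides $H$ if $p\equiv3\bmod4$. We begin by isolating the terms of $z/s$ and $\log(\sigma/s)$ whose denominators matter.

\begin{lemma}\label{structure}
Suppose $\rho\geq\theta$. There are series $\epsilon$ and $\Phi$ in $s$, without constant terms and with valuations at least $1/(p-1)$, such that
\begin{equation}\label{mainterms}
\frac zs=1+\frac{Hs^{p-1}}{p}+\epsilon,\qquad\log\frac\sigma s=-\frac{Bs^pz}{p}+\frac{BHs^{2p}}{2p^2}+\Phi.
\end{equation}
\end{lemma}

\begin{proof}
We will use that $p^c-1\geq(p-1)(5c-4)$ for $c\geq1$.

The series $\epsilon$ is the sum of the terms $\kappa_ls^l/(l+1)$ with $l\geq4$ even and $l\neq p-1$. It suffices to show that $l-2\geq2(p-1)e$, where $e=\nu_p(l+1)$. This is clear if $e=0$. If $e=1$, it follows from $l+1\geq3p$, and if $e\geq2$, from $l-2\geq(p-1)(5e-4)-2$.

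Next we claim that if $m\geq4$ is even, and $k$ is odd with $0<k<m$ and $k\neq p$, then
\begin{equation}\label{small}
v\Big(\frac{s^m}{mk}\Big)\geq\frac1{p-1}.
\end{equation}
With $e=\nu_p(k)$ and $f=\nu_p(m)$, it suffices to show that $m-2\geq2(p-1)(e+f)$. For $(e,f)=(0,0)$, $(0,1)$, $(1,0)$, and $(1,1)$, this follows from $m\geq4$, $m\geq2p$, $m>3p$, and $m\geq4p$, respectively. Otherwise $c=\max(e,f)\geq2$. If $f=c$, then $m-2\geq2(p^c-1)\geq4c(p-1)$. If $f<c$, then $m-2\geq p^c-1\geq(4c-2)(p-1)$. This proves the claim.

The estimate (\ref{small}) covers every term of (\ref{double}) except those with $n=p+1$. Integrating by parts, we find that their sum is
$$-\frac Bp\int_0^s s^p\,dz=-\frac{Bs^pz}{p}+B\sum_{l\geq0}\frac{\kappa_l\,s^{l+p+1}}{(l+1)(l+p+1)}.$$
In the last sum, $l=p-1$ contributes $BHs^{2p}/(2p^2)$, and (\ref{small}) covers the other terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(a)]
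Suppose $p\equiv2\bmod3$, and take
$$(\lambda_2,\lambda_3,\rho)=\Big(\frac1{p+1},\ 0,\ \frac p{p^2-1}\Big).$$
Then $\rho\geq\theta$ and $v(H)\geq1/(p+1)$, so $v(Hs^{p-1}/p)\geq0$. By Lemma \ref{structure}, $v(z/s)\geq0$, and Lemma \ref{gauss}(b) applies. The two explicit terms of $\log(\sigma/s)$ in (\ref{mainterms}) have valuations at least
$$(p+1)\rho-1=\frac1{p-1}\qquad\text{and}\qquad\frac1{p+1}+2p\rho-2=\frac1{p-1}.$$
So $v(\sigma/s)\geq0$ by Lemma \ref{gauss}(a), and hence $v(\sigma/z)\geq0$. By (\ref{expansion}), this is the stated inequality. For $p\equiv3\bmod4$, interchange $\lambda_2$ and $\lambda_3$.
\end{proof}

To decide when equality holds we remove an exponential factor from $\sigma$, as we did in \S3. Let $\varphi\in\Z[[T]]$ solve $\varphi+T\varphi^p=1$, and set
$$\psi=\varphi^p-\tfrac12T\varphi^{2p}=\tfrac12\varphi^p(1+\varphi),\qquad\alpha=Hz^{p-1}/p.$$

\begin{proposition}\label{factor}
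Suppose $\rho=\theta$ and $v(H)\geq\frac12$. Then
$$\frac{\sigma(z)}{z}=G\cdot\exp\Big(-\frac{Bz^{p+1}}{p}\,\psi(\alpha)\Big),$$
where $G$ is a series in $g_2z^4$ and $g_3z^6$ with $v(G-\varphi(\alpha))\geq1/(p-1)$.
\end{proposition}

\begin{proof}
We have $v(Hs^{p-1}/p)\geq0$, so Lemma \ref{gauss}(b) applies, and $\alpha$ and $y=s/z$ lie in $\mathcal O$. By (\ref{mainterms}), $y+\alpha y^p+y\epsilon=1$. Writing $\varphi$ for $\varphi(\alpha)$ and subtracting the equation for $\varphi$ gives
$$(y-\varphi)\big(1+\alpha(y^{p-1}+y^{p-2}\varphi+\cdots+\varphi^{p-1})\big)=-y\epsilon.$$
The second factor is a unit of $\mathcal O$, so $v(y-\varphi)\geq1/(p-1)$. The binomial theorem then gives $v(y^p-\varphi^p)\geq1+1/(p-1)$. Hence
$$-\frac{Bs^pz}{p}+\frac{BHs^{2p}}{2p^2}=-\frac{Bz^{p+1}}{p}\Big(y^p-\frac{\alpha y^{2p}}2\Big)=-\frac{Bz^{p+1}}{p}\psi(\alpha)+\Phi_1,$$
where $\Phi_1$ has no constant term and $v(\Phi_1)\geq1/(p-1)$. So $G=y\exp(\Phi+\Phi_1)$, and the estimate follows from Lemma \ref{gauss}(a). Finally, $G$ is a series in $g_2z^4$ and $g_3z^6$ because $\sigma/z$, $\alpha$, and $Bz^{p+1}$ are.
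\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
(a) If $d=6$, apply Proposition \ref{factor} with $(\lambda_2,\lambda_3)=(\frac12,0)$ and then set $(g_2,g_3)=(0,1)$. If $d=4$, apply it with $(\lambda_2,\lambda_3)=(0,\frac12)$ and set $(g_2,g_3)=(1,0)$. In either case $H$ becomes $0$. Also $B$ becomes $(2n-1)!!/(8^nn!)$ with $n=(p+1)/d$, which is a $p$-adic unit.

Write $\sigma/z=\sum\gamma_nz^n$ and $G=\sum G_nz^n$. Then $\sigma/z=G\exp(-Bz^{p+1}/p)$, and $\nu_p(G_n)\geq-(n-2)\theta$ for $n>0$. Therefore
$$p^kk!\,\gamma_w=\sum_{l=0}^k(-B)^{k-l}\frac{k!}{(k-l)!}\,p^lG_{r+l(p+1)}.$$
Since $d$ divides both $r$ and $p+1$, we have $r\leq p-3$. So for $l\geq1$,
$$r+l(p+1)-2\leq p-5+l(p+1)<2l(p-1),$$
and the term with index $l$ has positive valuation. As $G_r=\gamma_r$, we conclude that
$$p^kk!\,\gamma_w\equiv(-B)^k\gamma_r\bmod p.$$
Up to a power of $2$, $\gamma_w$ is $a(w)/(w+1)!$. Likewise $\gamma_r$ is a unit times $a(r)$, since $r+1<p$. This proves (a).

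(b) For $p=5$ we have $H=g_2/8$, $B=g_3/8$, and $\theta=\frac18$. Take $(\lambda_2,\lambda_3)=(\frac12,0)$ and set $b=Bz^6$, so that $v(\alpha)=0$ and $v(b)=\frac34$. Write $G=\sum_{l\geq0}G_l(\alpha)b^l$. By Proposition \ref{factor}, the coefficients of $G_0-\varphi$ have positive valuation, and for $l\geq1$ those of $G_l$ have valuation greater than $-l$. Hence
$$5^jj!\,[b^j]\frac{\sigma}{z}=\sum_{l=0}^j(-\psi)^{j-l}\frac{j!}{(j-l)!}\,5^lG_l\equiv(-\psi)^j\varphi=(-\tfrac12)^j\varphi^{5j+1}(1+\varphi)^j\bmod5$$
in $\Z_{(5)}[[\alpha]]$. By (\ref{expansion}), the coefficient of $\alpha^ib^j$ in $\sigma/z$ is $20^i16^ja_{i,j}/(w+1)!$, and (b) follows.
\end{proof}

\section{Optimality of the linear bounds.}

We continue to assume $p>3$. To finish the proof of Theorem \ref{growth} we need a supply of coefficients $a_{i,j}$ that are prime to $p$.

Put $x=\wp$ and $y=\wp'/2$, so that $y^2=f(x)=x^3-g_2x/4-g_3/4$. Then $D=d/dz$ satisfies $Dx=2y$. The parameter $t=-x/y$ equals $s\,dz/ds$, so $s$ and $t$ generate the same power series ring over $\Z[\frac12][g_2,g_3]$, and $D$ preserves this ring.

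Modulo $(p,s^p)$, the series $dz/ds$ is $(1-g_2s^4/4-g_3s^6/4)^{(p-1)/2}$. So $H$ is congruent modulo $p$ to $[x^{p-1}]f(x)^{(p-1)/2}$, the Hasse invariant. Hence (see \cite{KM}, \S12.4)
\begin{equation}\label{hasse}
D^p\equiv HD\bmod p.
\end{equation}

Let $\hat R$ be the $p$-adic completion of $\Z[\frac16][g_2,g_3,H^{-1}]$. We use the following theorem of Mazur and Tate (\cite{MT}, Appendix II; for this formulation see \cite{BG}, \S2): there exist $\beta\in\hat R$ and an odd series $\sigma_p=t+\cdots\in\hat R[[t]]$ such that $D(D\sigma_p/\sigma_p)=-x+\beta$.

\begin{proposition}\label{units}
If $N\geq1$ and $N\equiv1\bmod p$, then $\sigma^{(N(p-1)+1)}(0)\equiv H^N\bmod p$.
\end{proposition}

\begin{proof}
In $(\hat R\otimes\Q)[[z]]$ the series $\log(\sigma_p/\sigma)$ is even, vanishes at $0$, and has second derivative $\beta$. So $\sigma=E\sigma_p$, where $E=\exp(-\beta z^2/2)$. Let $M=N(p-1)+1$, which is a multiple of $p$. Then
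$$\sigma^{(M)}(0)=\sum_{k=0}^M\binom Mk(D^kE)(0)\,(D^{M-k}\sigma_p)(0),$$
and all the factors lie in $\hat R$. For $0<k<p$ the binomial coefficient is divisible by $p$. For $k\geq p$ so is $(D^kE)(0)$, which is $0$ for odd $k$ and $(k-1)!!\,(-\beta)^{k/2}$ for even $k$. By (\ref{hasse}), the term with $k=0$ is congruent to $H^N(D\sigma_p)(0)=H^N$. This proves the congruence in $\hat R/p\hat R=\mathbb F_p[g_2,g_3,H^{-1}]$, and hence in $\mathbb F_p[g_2,g_3]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}(b)]
The $a_{i,j}$ are integers, so part (a) and Legendre's formula give $\nu_p(a_{i,j})\geq L_p(i,j)-O(\log(w+2))$. This proves one implication.

Conversely, suppose $\nu_p(a_{i,j})\geq c_1i+c_2j-o(i+j)$. Among the solutions of $4i+6j=p-1$ in non-negative integers, let $(i_1,j_1)$ have the smallest $i$, and $(i_2,j_2)$ the smallest $j$. Then $i_1=1$ if $p\equiv2\bmod3$, and $i_1=0$ otherwise. Similarly $j_2=1$ if $p\equiv3\bmod4$, and $j_2=0$ otherwise.

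The rays through these two points cut the quadrant into at most three sectors. The function $L_p$ vanishes on and between the two rays, and is linear on each sector. So it suffices to verify $c_1i+c_2j\leq L_p(i,j)$ on these two rays, on the axis $i=0$ when $p\equiv2\bmod3$, and on the axis $j=0$ when $p\equiv3\bmod4$.

By (\ref{kappa}), every monomial $g_2^ig_3^j$ with $4i+6j=p-1$ occurs in $H$ with a coefficient that is a $p$-adic unit. So the two extreme monomials of $H^N$ also have unit coefficients. By Proposition \ref{units}, $a_{Ni_1,Nj_1}$ and $a_{Ni_2,Nj_2}$ are prime to $p$ for all positive $N\equiv1\bmod p$. Letting $N\to\infty$ shows that $c_1i+c_2j\leq0$ on both rays.

On either of the axes in question, take $w=k(p+1)$. Since $a(0)=1$, Theorem \ref{exact}(a) gives
$$\nu_p(a(w))=\nu_p((w+1)!)-\nu_p(k!)-k=\frac{w}{p^2-1}+O(\log(w+2)).$$
On that axis $L_p=w/(p^2-1)$, so letting $k\to\infty$ gives the remaining inequality.
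\end{proof}

\end{document}
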